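\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pv}{\mathbf{P}}
\newcommand{\Sv}{\mathbf{S}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\curl}{\nabla\times}
\newcommand{\eh}{\hat{\mathbf{e}}}

\begin{document}
\title{Left-handedness with exactly zero absorption in an exchange-coupled atomic medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice of coherently driven atoms whose neighbors exchange a metastable excitation is solved analytically. The exchange turns the dark state of electromagnetically induced transparency into a left-handed wave. If the metastable level does not decay, this wave has exactly zero absorption for any optical linewidth and any local field, without gain and without a magnetic dipole transition. In the long-wavelength limit its index is locked to $n=-1$ for all directions and both polarizations, and one value of the coupling intensity gives $\varepsilon_r=\mu_r=-1$. A slab bounded by resonant atomic monolayers is then reflectionless and restores every evanescent wave. The lossless backward wave is also an exact solution of the many-atom master equation, and the lens is recovered for point atoms, with all multiple scattering included, as the lattice is refined. Metastable decay limits the figure of merit to the ratio of an exchange rate to the decay rate.
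\end{abstract}

\maketitle

\section{Introduction}

A medium whose permittivity and permeability are both negative carries energy against the wave vector and refracts light negatively. Veselago called it a left-handed material (LHM) \cite{Veselago}. Pendry showed that a slab with $\varepsilon_r=\mu_r=-1$ also restores evanescent waves and is therefore a perfect lens \cite{Pendry}. Negative refraction has since been studied in composites \cite{Shelby}, photonic crystals \cite{Notomi} and coherently driven gases \cite{Oktel}. The resolution of the lens, however, grows only logarithmically as the loss is reduced \cite{Smith}. An LHM for imaging must therefore be lossless, isotropic and matched to vacuum at the same time.

Several atomic schemes meet a part of this demand. Zhao, Liu and Wu \cite{Zhao} found numerically that a dense vapor of four-level Y-type atoms is left-handed, with zero-absorption intervals between an absorption peak and regions of gain. These zeros can only be approximate, since in that model $\mathrm{Im}\,n^2$ is a rational function of the detuning and cannot vanish on an interval without vanishing identically. Induced chirality gives a figure of merit $|\mathrm{Re}\,n|/\mathrm{Im}\,n$ of up to about $10^2$ with more than $10^4$ atoms per cubic wavelength, and its index depends on direction \cite{Kastel}. Local fields \cite{KFJ} and Raman resonances \cite{Sikes} also lower the loss. Orth \textit{et al.} \cite{Orth} reached $\mathrm{Im}\,n=0$ by balancing magnetic loss against electric gain. All these schemes rely on a weak magnetic dipole transition. Ordered arrays avoid it: thin arrays show a collective magnetic response \cite{Huygens}, and simulations of thick arrays show negative refraction with high transmission \cite{Ruks}. The index in Ref.~\cite{Ruks} is an effective group index that varies with the angle, and for isotropic atoms negative refraction was found for one polarization only.

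Here we propose a passive medium that meets the whole demand. We keep three levels of the Y-type atom and replace its magnetic transition by an exchange of the metastable excitation between neighboring atoms. We build on several known ideas. Light in a transparent three-level medium travels as a dark-state polariton \cite{FL}, and Kocharovskaya, Rostovtsev and Scully showed that drifting atoms can drag it backward along the drift axis \cite{KRS}. Exchange interactions can make the transparency nonlocal \cite{Li}. Agranovich and co-workers showed that excitons of negative mass give negative refraction, and that a $k^2$ term of the dielectric tensor acts as a permeability \cite{Agranovich}. Maslovski and Tretyakov traced the action of the perfect lens to its two faces \cite{Maslovski}. What is new, to our knowledge, is that a dark state with negative mass fixes $\varepsilon_r\mu_r=1$ and removes the absorption identically, and that this gives an exactly solvable perfect lens made of lossy atoms.

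Section II sets up the model and its constitutive relations. Section III solves it for the bulk, for a slab and for discrete atoms, and Section IV concludes.

\section{Theoretical model}

Consider atoms fixed on a cubic lattice of spacing $a$ and density $N=a^{-3}$. We use the labels of Ref.~\cite{Zhao} for a stable lower level $|2\rangle$, a short-lived level $|1\rangle$ and a metastable level $|4\rangle$. The upper levels are triplets with Cartesian components $\alpha=x,y,z$. The probe field $\E e^{-i\omega t}+\mathrm{c.c.}$, with $k_0=\omega/c=2\pi/\lambda$, drives only the electric dipole transition $|2\rangle$--$|1\rangle$, whose matrix element is $d$. A coupling field connects $|1\alpha\rangle$ to $|4\alpha\rangle$. We assume that its Rabi frequency $\Omega$ is the same for all $\alpha$ and all atoms, so the field is either a microwave or has a wave vector in the reciprocal lattice. With $\hbar=1$, the Hamiltonian in the rotating frame is
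\begin{equation}
H=\sum_{j,\alpha}\Big[\Delta_1|1\alpha\rangle\langle1\alpha|+\Delta_4|4\alpha\rangle\langle4\alpha|
-\big(dE^{\rm loc}_\alpha|1\alpha\rangle\langle2|+\Omega|1\alpha\rangle\langle4\alpha|+\mathrm{H.c.}\big)\Big]_j+H_{\rm ex}.
\label{H}
\end{equation}
Here $\E^{\rm loc}$ is the field at atom $j$, and $\Delta_1$ and $\Delta_4$ are the one- and two-photon detunings, with $\partial\Delta_{1,4}/\partial\omega=-1$.

To define the exchange, attach the operator $|2\rangle\langle4\alpha|$ of each atom to the lattice edge that leaves it in the direction $\alpha$. Let $C_\square$ be the oriented sum of the four operators around an elementary square. We take
\begin{equation}
H_{\rm ex}=-J\sum_\square C_\square^\dagger C_\square ,\qquad J>0 .
\label{Hex}
\end{equation}
This interaction has finite range, contains only one- and two-atom terms, and conserves the number of excitations. For light polarized along $y$ and traveling in the $xz$ plane, it gives the same linear equations as ordinary nearest-neighbor Heisenberg exchange, and one sublevel of each triplet suffices. Exchange couplings of adjustable sign and anisotropy can be produced by superexchange or Rydberg dressing \cite{Duan}.

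The density matrix obeys
\begin{equation}
\dot\rho=-i[H,\rho]+\sum_{j,\alpha}\sum_{l=1,4}\gamma_l\big(2A\rho A^\dagger-\{A^\dagger A,\rho\}\big),\qquad A=|2\rangle\langle l\alpha|_j .
\label{master}
\end{equation}
Let $p_\alpha=\rho_{1\alpha,2}$ and $s_\alpha=\rho_{4\alpha,2}$ be the single-atom coherences. For $k_0a\ll1$, $\langle C_\square\rangle$ is $a$ times the normal component of $\curl\mathbf{s}$, so the exchange energy per atom is $-\beta|\curl\mathbf{s}|^2$ with $\beta=Ja^2$. The spin wave $\mathbf{s}$ thus has negative mass. To first order in the probe,
\begin{subequations}\label{bloch}
\begin{align}
i\dot{\mathbf{p}}&=(\Delta_1-i\gamma_1)\mathbf{p}-d\,\E^{\rm loc}-\Omega\,\mathbf{s},\\
i\dot{\mathbf{s}}&=(\Delta_4-i\gamma_4)\mathbf{s}-\beta\,\curl\curl\mathbf{s}-\Omega^*\mathbf{p}.
\end{align}
\end{subequations}
Dephasing only adds to $\gamma_1$ and $\gamma_4$.

The polarization is $\epsilon_0\Pv=Nd\,\mathbf{p}$, and the Lorentz--Lorenz local field is $\E^{\rm loc}=\E+\Pv/3$. We put $\Sv=-\Omega\,\mathbf{s}/d$, which absorbs the phase of the coupling field, and define
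\begin{equation}
g=\frac{Nd^2}{\epsilon_0},\quad W=\beta k_0^2,\quad \sigma=\frac{gW}{|\Omega|^2},\quad
\eta=\frac{\Delta_1-g/3-i\gamma_1}{g},\quad w=\frac{\Delta_4-i\gamma_4}{W}.
\end{equation}
The wave equation and the steady state of Eqs.~(\ref{bloch}) then read
\begin{subequations}\label{sys}
\begin{align}
\curl\curl\E-k_0^2\E&=k_0^2\Pv,\label{sysE}\\
\curl(\sigma\curl\Sv)-\sigma wk_0^2\Sv&=k_0^2\Pv,\label{sysS}\\
\E-\Sv&=\eta\Pv.\label{sysP}
\end{align}
\end{subequations}
The exchange energy is summed over the sample only. Hence Eq.~(\ref{sysS}) also holds across a surface if we set $\sigma=0$ outside, and no extra boundary condition has to be postulated.

Subtracting Eq.~(\ref{sysS}) from Eq.~(\ref{sysE}) gives the macroscopic Maxwell equation $\curl\mathbf{H}=-i\omega\mathbf{D}$, where
\begin{equation}
\mathbf{D}=\epsilon_0(\E-\sigma w\Sv),\qquad
\mathbf{B}=\frac{\curl\E}{i\omega},\qquad
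\mathbf{H}=\frac{\curl\E-\sigma\curl\Sv}{i\omega\mu_0}.
\label{DH}
\end{equation}
The tangential part of this $\mathbf{H}$ is continuous at a surface. The permittivity and permeability read off from Eq.~(\ref{DH}) are therefore the ones that govern refraction.

The identity $\nabla\cdot(\mathbf{A}^*\times\curl\mathbf{A})=|\curl\mathbf{A}|^2-\mathbf{A}^*\cdot\curl\curl\mathbf{A}$, applied to $\E$ and $\Sv$, turns Eqs.~(\ref{sys}) into
\begin{equation}
\nabla\cdot\mathbf{I}=-k_0^2\Big(\frac{\gamma_1}{g}|\Pv|^2+\frac{\sigma\gamma_4}{W}|\Sv|^2\Big),\qquad
\mathbf{I}=\mathrm{Im}\big(\E^*\times\curl\E-\sigma\,\Sv^*\times\curl\Sv\big).
\label{flux}
\end{equation}
Up to a positive factor, the two terms of $\mathbf{I}$ are the fluxes of photons and of metastable excitations. The divergence is never positive, so the medium is passive at every detuning.

For a transverse plane wave of wave number $nk_0$, Eqs.~(\ref{sysE}) and (\ref{sysS}) give $(n^2-1)\E=\Pv=\sigma(n^2-w)\Sv$. With Eq.~(\ref{sysP}), the refractive index obeys
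\begin{equation}
\sigma(n^2-w)-(n^2-1)=\eta\sigma(n^2-1)(n^2-w).
\label{disp}
\end{equation}

\section{Results and discussion}

We begin with the bulk. Let $\gamma_4=0$ and tune the coupling field to $\Delta_4=W$, so that $w=1$. The linewidth $\gamma_1>0$ and the detuning $\Delta_1$ are arbitrary. For $\sigma\neq1$, Eqs.~(\ref{sys}) separate in the variables $\F=\E-\sigma\Sv$ and $\U=\E-\Sv=\eta\Pv$:
\begin{equation}
\curl\curl\F=k_0^2\F,\qquad \curl\curl\U=n_b^2k_0^2\U,\qquad n_b^2=1+\frac{\sigma-1}{\sigma\eta}.
\label{FU}
\end{equation}
Every solution is the sum of a damped bright wave, with $\F=0$, and a dark wave, with $\U=0$. The dark wave has $\Sv=\E$ and $\Pv=0$. For this wave Eqs.~(\ref{DH}) and (\ref{flux}) give
\begin{equation}
\varepsilon_r=1-\sigma,\qquad \mu_r=\frac{1}{1-\sigma},\qquad
\mathbf{I}=(1-\sigma)\,\mathrm{Im}(\E^*\times\curl\E),\qquad \nabla\cdot\mathbf{I}=0 .
\label{main}
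\end{equation}
This is our first result. \emph{Whenever $|\Omega|^2<gW$, the permittivity and permeability are real and negative, the absorption is exactly zero, and $n=-1$ for every direction and polarization. At}
\begin{equation}
|\Omega|^2=gW/2,\qquad\text{that is,}\quad\sigma=2,
\label{match}
\end{equation}
\emph{the medium has $\varepsilon_r=\mu_r=-1$.}

The spin wave carries $\sigma$ times the photon flux in the opposite direction, so the net flux is reversed when $\sigma>1$. Differentiating Eq.~(\ref{disp}) at $n^2=w=1$ confirms this, since the group velocity along the wave vector is
\begin{equation}
v_g=\frac{(1-\sigma)\,c}{1+g\omega/(2|\Omega|^2)} .
\end{equation}
The frequency of the coupling field selects the working frequency. Its intensity sets the impedance and leaves $n$ unchanged. Because $\Pv=0$, the dark wave remains a solution even if $\eta$ varies from point to point. It is thus insensitive to homogeneous and inhomogeneous broadening of $|1\rangle$ and to the value of the local-field factor.

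We next allow a probe detuning $\nu$ from the working frequency and a decay rate $\gamma_4>0$. We keep $\sigma=2$ and neglect terms of relative order $W/\omega$. Then $w=1-\delta$ with $\delta=(\nu+i\gamma_4)/W$, and the root of Eq.~(\ref{disp}) that continues the dark wave is
\begin{equation}
n^2=1+\frac{1-2\eta\delta-\sqrt{1+12\eta\delta+4\eta^2\delta^2}}{4\eta}
=1-2\delta+4\eta\delta^2+O(\delta^3).
\end{equation}
The square root with $\mathrm{Im}\,n\ge0$ is the negative one, $n=-1+\delta+(\tfrac12-2\eta)\delta^2+O(\delta^3)$. The leading contributions of the two decay rates are
\begin{equation}
\mathrm{Im}\,n\simeq\frac{\gamma_4}{W}+\frac{2\gamma_1}{g}\Big(\frac{\nu}{W}\Big)^2 .
\label{loss}
\end{equation}
For $\gamma_4=0$ the absorption has a double zero, with no gain on either side. For $0<\gamma_4\ll W$ the figure of merit at $\nu=0$ is $W/\gamma_4$, independent of $\gamma_1$. There is no conflict with the criterion of Ref.~\cite{Stockman} against lossless negative refraction. That criterion applies the Kramers--Kronig relations to the single index of a local medium, whereas Eq.~(\ref{disp}) has two branches.

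We now turn to imaging, where the bright wave matters because a surface can excite it. Let the medium fill $|z|<L/2$, with $w=1$ and $\sigma=2$. We treat the outermost atomic layer on each face as a sheet of areal density $N_s$ with in-plane dipoles. Its dipole moment per area, $\epsilon_0\Pv_s$, obeys the analogue of Eq.~(\ref{sysP}),
\begin{equation}
(\Delta_s-i\gamma_s)\Pv_s=g_s(\E-\Sv)_\parallel,\qquad g_s=N_sd^2/\epsilon_0 .
\label{sheet}
\end{equation}
For an ordered monolayer of period below $\lambda/2$, the whole radiative damping is due to the plane wave that the layer emits, and the other dipole fields give a real frequency shift \cite{Shahmoon}. That plane wave is already contained in $\E$. So $\gamma_s$ is only the nonradiative width, which vanishes for a closed transition, and $\Delta_s$ is the detuning from the shifted resonance. A face without such a layer has $g_s=0$.

Take all fields proportional to $e^{ik_xx}$. Let $q=(k_0^2-k_x^2)^{1/2}\neq0$ be positive or positive imaginary, and let $q_b=(n_b^2k_0^2-k_x^2)^{1/2}$ with $\mathrm{Im}\,q_b>0$. Put $X=e^{iqL}$ and $X_b=e^{iq_bL}$. The two polarizations can be treated together by setting
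\begin{equation}
(\eh,Y,Y_b)=(\hat{\mathbf{y}},\,q,\,q_b)\ \ \text{for TE},\qquad
(\eh,Y,Y_b)=(\hat{\mathbf{x}},\,k_0^2/q,\,n_b^2k_0^2/q_b)\ \ \text{for TM}.
\end{equation}
For a field $\mathbf{A}$ write $e_A=\eh\cdot\mathbf{A}$ and $h_A=-\eh\cdot(\hat{\mathbf{z}}\times\curl\mathbf{A})$. A transverse wave $e^{\pm iqz}$ has $h=\pm iYe$, and a bright wave $e^{\pm iq_bz}$ has $h=\pm iY_be$. For a solution whose tangential field has parity $p=\pm1$, Eq.~(\ref{FU}) therefore gives at $z=L/2$
\begin{equation}
\frac{h_F}{e_F}=iY\frac{X-p}{X+p},\qquad \frac{h_U}{e_U}=iY_b\frac{X_b-p}{X_b+p}.
\label{ratios}
\end{equation}
Inside the slab $\E=2\U-\F$ and $\Sv=\U-\F$. Continuity of the tangential $\E$ and $\mathbf{H}$, and the surface term of Eq.~(\ref{sysS}), require
\begin{equation}
e_{\rm out}=2e_U-e_F,\qquad h_{\rm out}=h_F,\qquad k_0^2\,\eh\cdot\Pv_s=2(h_U-h_F).
\label{bc}
\end{equation}
The last condition, combined with Eqs.~(\ref{sheet}) and (\ref{ratios}), gives $e_U=i\zeta_ph_F/Y$, where
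\begin{equation}
\frac{1}{\zeta_p}=\frac{Y_b}{Y}\,\frac{1-pX_b}{1+pX_b}+\frac{g_sk_0^2}{2Y(\gamma_s+i\Delta_s)} .
\label{zeta}
\end{equation}
The field for $z>L/2$ is $e^{-iq(z-L/2)}+R_p\,e^{iq(z-L/2)}$. The first two conditions in Eq.~(\ref{bc}) become $(R_p+1)/(R_p-1)=-2\zeta_p-(X+p)/(X-p)$. Hence the reflection and transmission amplitudes of the slab are
\begin{equation}
r=\frac{R_++R_-}{2},\qquad t=\frac{R_+-R_-}{2},\qquad R_p=\frac{p+\zeta_p(X-p)}{X+\zeta_p(X-p)} .
\label{rt}
\end{equation}

For resonant faces, $\Delta_s=\gamma_s=0$, we have $\zeta_\pm=0$. This is our second result:
\begin{equation}
r=0,\qquad t=e^{-iqL}
\label{lens}
\end{equation}
\emph{for every $k_x$, both polarizations, any thickness and any bulk linewidth $\gamma_1$.} An evanescent wave, $q=i\kappa$, is amplified by exactly $e^{\kappa L}$, as the perfect lens requires. The faces impose $e_U=0$, and since $|X_b|<1$, the bright wave vanishes throughout the slab. No interior atom is excited to $|1\rangle$, so the slab as a whole absorbs nothing.

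Equation (\ref{rt}) also gives the cost of imperfect faces. When the slab is opaque to the bright wave, $X_b\to0$ and $\zeta_\pm$ tend to a common value $\zeta$. The transfer function from the object plane to the image plane, a distance $2L$ away, is then
\begin{equation}
T=tX=\frac{1}{(1+\zeta)^2-\zeta^2e^{-2iqL}} .
\end{equation}
For propagating waves the loss is a surface effect that does not grow with $L$. Evanescent waves are restored as long as $|\zeta|e^{\kappa L}\ll1$. Metastable decay acts as an ordinary bulk loss. At $\eta=0$, for example, $\Sv=\E$, and Eq.~(\ref{DH}) gives $\mu_r=-1$ and $\varepsilon_r=-1+2\delta$, to which the resolution limits of Ref.~\cite{Smith} apply.

The local-field and continuum approximations can fail for resonant atoms, so we now remove them, first in the bulk. Let $\gamma_4=0$, and let the field in Eq.~(\ref{H}) be an applied vacuum plane wave $E_0\eh\,e^{i\mathbf{k}\cdot\mathbf{r}}$ of any direction and polarization. Add to Eq.~(\ref{master}) the full photon-mediated dipole--dipole interaction and collective decay of the transition $|1\rangle$--$|2\rangle$. Here plain nearest-neighbor exchange is enough:
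\begin{equation}
H_{\rm ex}=\sum_{\langle ij\rangle}\big[J(\tau_i^\dagger\tau_j+\tau_j^\dagger\tau_i-\Pi_i-\Pi_j)+V_{ij}\Pi_i\Pi_j\big].
\end{equation}
In this expression $\tau_j=|2\rangle\langle4|_j$, $\Pi_j=\tau_j^\dagger\tau_j$, and $|4\rangle$ is the sublevel along $\eh$. Consider the product state
\begin{equation}
|\Psi\rangle\propto\prod_j\big(|2\rangle+\xi\,e^{i\mathbf{k}\cdot\mathbf{r}_j}|4\rangle\big)_j,\qquad \xi=-dE_0/\Omega .
\end{equation}
The probe and coupling terms cancel on each factor. The dipole--dipole terms and the jump operators annihilate $|\Psi\rangle$, since it contains no $|1\rangle$. On a bond with $\phi_{ij}=\mathbf{k}\cdot(\mathbf{r}_j-\mathbf{r}_i)$, comparing the coefficients of $|42\rangle$, $|24\rangle$ and $|44\rangle$ gives
\begin{equation}
(\tau_i^\dagger\tau_j+\tau_j^\dagger\tau_i)|\Psi\rangle=\big(e^{i\phi_{ij}}\Pi_i+e^{-i\phi_{ij}}\Pi_j-2\cos\phi_{ij}\,\Pi_i\Pi_j\big)|\Psi\rangle .
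\end{equation}
This is the identity behind the spin-helix eigenstates of Heisenberg magnets \cite{Popkov}. Summing over the bonds,
\begin{equation}
H|\Psi\rangle=\Big[\Delta_4-2J\sum_\alpha(1-\cos k_\alpha a)\Big]\sum_j\Pi_j|\Psi\rangle
+\sum_{\langle ij\rangle}(V_{ij}-2J\cos\phi_{ij})\Pi_i\Pi_j|\Psi\rangle .
\label{helix}
\end{equation}
We choose $\Delta_4$ to cancel the square bracket. The last term is of second order in the probe, so $|\Psi\rangle$ is stationary in linear response for any $V_{ij}$. If $V_{ij}=2J\cos\phi_{ij}$, it is an exact stationary state of the many-atom master equation at any probe intensity, and no photon is scattered.

The excitation current on a bond is $iJ\langle\tau_i^\dagger\tau_j-\tau_j^\dagger\tau_i\rangle=-2J|\xi|^2\sin\phi_{ij}/(1+|\xi|^2)^2$. Dividing by $a^2$ and adding the photon flux $\Phi_0=2\epsilon_0|E_0|^2/k_0$ gives the total flux
\begin{equation}
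\Phi_\alpha=\Phi_0\,\frac{k_\alpha}{k_0}\Big[1-\frac{\sigma}{(1+|\xi|^2)^2}\,\frac{\sin k_\alpha a}{k_\alpha a}\Big].
\end{equation}
For $\sigma=2$ and a weak probe, every nonzero component is reversed if $k_0a<1.89$. The lossless backward wave thus exists in all directions once $N\lambda^3>37$. The lattice makes its working point slightly direction dependent, $\Delta_4=W[1-a^2\sum_\alpha k_\alpha^4/(12k_0^2)+\cdots]$, with a total spread of $W(k_0a)^2/18$ to leading order.

The lens can also be derived for point atoms. Take square layers of period $a$ at $z=m\ell$, $m=0,\dots,M$, with in-plane dipoles and a closed optical transition. Now $L=M\ell$ and $N=1/(a^2\ell)$, and the exchange constants are scaled to keep $\beta$ isotropic. For TM waves, $S_z$ is carried by optically inactive atoms midway between the layers. Let $E_m$, $P_m$ and $S_m$ be the components along $\eh$, where $E_m$ is the zeroth diffraction order of the total field and all other orders are evanescent. Layer $m$ contributes $(ik_0^2\ell/2Y)P_m e^{iq|z-m\ell|}$ to the zeroth order. With $u=q\ell$ and $\mathcal{P}_m=k_0^2\ell^2(q/Y)P_m$, this gives exactly
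\begin{equation}
2E_m\cos u-E_{m+1}-E_{m-1}=\mathcal{P}_m\,\frac{\sin u}{u},\qquad
E_m-S_m=\frac{\Delta_1}{g}P_m-\sum_{m'}\Lambda_{m-m'}P_{m'} .
\label{layers}
\end{equation}
As in Eq.~(\ref{sheet}), radiative damping is contained in $E_m$, and the real symmetric matrix $\Lambda$ holds all remaining multiple scattering. For $\gamma_4=0$ the spin equation relates $P$ to $S$ by a Hermitian matrix. The work done on the atoms, proportional to $\mathrm{Im}\sum_mE_m^*P_m$, therefore vanishes. \emph{The ordered stack has exactly zero absorption throughout the band}, and not only at $\nu=0$.

To estimate $\Lambda$, let $\mathbf{K}=k_x\hat{\mathbf{x}}+\mathbf{G}$, where $\mathbf{G}$ runs over the reciprocal lattice of a layer, and let $\kappa_G=(K^2-k_0^2)^{1/2}$. For $m\ne0$, Poisson summation gives
\begin{equation}
\Lambda_m=\frac{\ell}{2}\sum_{\mathbf{G}\neq0}\frac{k_0^2-(\eh\cdot\mathbf{K})^2}{\kappa_G}\,e^{-\kappa_G|m|\ell}
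=O\Big(\frac{\ell}{a}\,e^{-2\pi\ell/a}\Big).
\end{equation}
For $m=0$, the Ewald representation of the lattice sum \cite{Linton} converges exponentially, and its only singular term at small $k_xa$ and $k_0a$ is the zeroth order, which has been removed. So $(a/\ell)\Lambda_0$ is analytic there. It is also even in $k_x$, whence $\Lambda_0(k_x)-\Lambda_0(0)=O(a\ell k_x^2)$. We tune to $\Delta_1=g\Lambda_0(0)$ and let $a\to0$ at fixed $\ell$, $M$, $k_x$ and $\sigma=2$. The second of Eqs.~(\ref{layers}) then tends to $S_m=E_m$.

We give the two outer layers half of the in-plane exchange and half of the detuning $\Delta_4=W$. In the same limit the spin equations are
\begin{equation}
2\big[(2-u^2)S_m-S_{m+1}-S_{m-1}\big]=\mathcal{P}_m,\qquad
2\big[(1-u^2/2)S_0-S_1\big]=\mathcal{P}_0,
\label{spinlayers}
\end{equation}
for $0<m<M$ and $m=0$ respectively, with a mirror equation at $m=M$. For TE waves this is the difference form of Eq.~(\ref{sysS}). For TM waves the curl between two layers is $b=(S_{m+1}-S_m)/\ell-ik_xS_z$, and the equation for $S_z$ is $ik_xb=k_0^2S_z$. Hence $b=(k_0/q)^2(S_{m+1}-S_m)/\ell$, and the $x$ component of Eq.~(\ref{sysS}) again gives Eq.~(\ref{spinlayers}).

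We eliminate $\mathcal{P}_m$ and write $f=2\sin u/u$. The interior field is a sum of waves $e^{\pm iQm}$, and
\begin{equation}
\cos Q=\frac{f(1-u^2/2)-\cos u}{f-1},\qquad
E_0\cos u-E_{-1}=-(f-1)(E_1-E_0\cos Q).
\end{equation}
The second relation is the Fresnel condition for a slab of relative admittance $-\varrho$, where $\varrho=(f-1)\sin Q/\sin u$. Therefore
\begin{equation}
t=\Big[\cos MQ+\frac i2\Big(\varrho+\frac1\varrho\Big)\sin MQ\Big]^{-1},\qquad
Q=u+\frac{u^3}{12}+O(u^5),\qquad \varrho=1-\frac{u^2}{4}+O(u^4).
\label{tlayers}
\end{equation}
The linear system is finite, so the amplitude for point atoms converges to Eq.~(\ref{tlayers}) wherever that expression is finite. In turn, Eq.~(\ref{tlayers}) tends to Eq.~(\ref{lens}) as $\ell\to0$ at fixed $L$ and $k_x$, with an error $O(\ell^2)$, for propagating and evanescent waves of both polarizations. For propagating waves $|r|\le|\varrho-\varrho^{-1}|/2\simeq u^2/4$. At $k_0\ell=0.5$ the limiting reflectance is thus at most about $0.4\%$, for any angle and thickness.

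Finally we give the orders of magnitude. For a radiative line, $g=6\pi\gamma_1/(k_0a)^3$ on the cubic lattice. Take $k_0a=0.5$, $\gamma_1=10^6\,\mathrm{s}^{-1}$, $J=4\times10^3\,\mathrm{s}^{-1}$ and $\gamma_4=1\,\mathrm{s}^{-1}$. Then $W=10^3\,\mathrm{s}^{-1}$, Eq.~(\ref{match}) requires $|\Omega|=2.7\times10^5\,\mathrm{s}^{-1}$, and Eq.~(\ref{loss}) gives a figure of merit of $10^3$ at $N\lambda^3\approx2\times10^3$. These values are illustrative, and we have not worked out a level scheme for a particular species. The price of the method is a bandwidth of order $W$ and the need for an engineered exchange. Nearest-neighbor exchange suffices for the bulk wave and for the TE lens, while the TM lens at oblique incidence needs the form (\ref{Hex}).

\section{Conclusion}

We have shown that exchange of a metastable excitation makes a transparent atomic medium left-handed, with no gain and no magnetic transition. For a stable metastable level the dark state gives exactly zero absorption, whatever the optical linewidth. In the long-wavelength limit it also fixes $n=-1$ for all directions and both polarizations, and the coupling intensity tunes the medium to $\varepsilon_r=\mu_r=-1$. With resonant faces the slab has the transmission $e^{-iqL}$ of a perfect lens, so the recovery of evanescent waves suggested in Ref.~\cite{Zhao} follows here from the atomic equations. The backward wave is exact for discrete interacting atoms, and the lens is recovered as the lattice is refined. For an ordered lattice the remaining limits are the lattice spacing and the ratio $\gamma_4/W$.

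\end{document}
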